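\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemme}[proposition]{Lemma}
\newtheorem{remarque}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\E{\mathbb E}

\begin{document}
\title[Gibbs measure for NLS on the disc]{A short proof of the invariance of the Gibbs measure for the defocusing NLS on the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Tzvetkov's theorem that the radial defocusing sub-quintic Nonlinear Schr\"odinger equation on the disc has an almost surely defined global flow preserving the Gibbs measure. A weighted $L^2$ bound for the free evolution replaces the local Cauchy theory. The proof applies to nonlinearities of any polynomial growth.
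\\[0.4cm]
{\large R\'esum\'e.} Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Tzvetkov sur la dynamique de Gibbs de NLS radiale dans le disque. Une in\'egalit\'e $L^2$ \`a poids y remplace la th\'eorie de Cauchy locale, et le degr\'e de la non-lin\'earit\'e est arbitraire.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{Tz2}, which continues \cite{Tz1}, Tzvetkov showed that the radial defocusing sub-quintic Nonlinear Schr\"odinger equation (NLS) on the disc has a global flow on a set of full Gibbs measure, and that this flow preserves the measure. The purpose of this paper is to derive that theorem from two simple facts about the distance $r$ to the centre of the disc. First, a typical function for the Gibbs measure is $O(r^{-\delta})$ for every $\delta>0$. Second, a radial free solution with $L^2$ data remains square integrable in space-time after multiplication by $r^{-a}$, if $a<1/2$. The difference of two solutions thus sees a potential of size $r^{-a}$, and can be estimated in $L^2$ with no loss of derivatives.

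\subsection{The equation}
Let $\Theta$ be the open unit disc of $\R^2$ and $r=|x|$. All functions on $\Theta$ in this paper are radial. Let $V(z)=G(|z|^2)$, with $G:\R\to\R$ smooth, and let $F(z)=\bar\partial V(z)=G'(|z|^2)z$. We study
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u),\qquad u|_{t=0}=u_0,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian on $\Theta$. As in \cite{Tz2}, equations are understood in integral form, so that (\ref{nls}) means
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_0-i\int_0^t e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau .
\end{equation}
The hypotheses on $V$ are that, for some $\alpha>0$ and $\beta\in[2,4[$,
\begin{equation}\label{hyp}
|\partial^{k_1}\bar\partial^{k_2}V(z)|\leq C(1+|z|)^{2+\alpha-k_1-k_2}\quad (k_1+k_2\leq2),
\qquad V(z)\geq -C(1+|z|)^{\beta}.
\end{equation}
The further restriction $\alpha<4$ of \cite{Tz2} is not needed. Since (\ref{hyp}) gets weaker as $\alpha$ grows, {\it we assume that $\alpha\geq3$}. Note that $F(0)=0$ and
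\begin{equation}\label{lip}
|F(z)-F(z')|\leq C(1+|z|+|z'|)^{\alpha}|z-z'| .
\end{equation}

\subsection{Bessel expansion}
Let $z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_0$. The functions $e_n(r)=J_0(z_nr)/\|J_0(z_n\cdot)\|_{L^2(\Theta)}$ form an orthonormal basis of the space $L^2$ of radial square integrable functions, and $-\Delta e_n=z_n^2e_n$. We use the following classical facts (see \cite[Chapters VII, XV, XVIII]{W}):
\begin{equation}\label{zeros}
z_n=\pi(n-\tfrac14)+O(n^{-1}),
\end{equation}
$\|J_0(z_n\cdot)\|^2_{L^2(\Theta)}=\pi J_0'(z_n)^2\sim 2/z_n$, and $|J_0(x)|+|J_0'(x)|\leq C\min(1,x^{-1/2})$ for $x>0$. They give
\begin{equation}\label{en}
|e_n(r)|+n^{-1}|e_n'(r)|\leq C\min(n^{1/2},r^{-1/2}).
\end{equation}
The space $H^\sigma=H^\sigma_{rad}(\Theta)$ is defined by the norm $\|u\|_{H^\sigma}^2=\sum z_n^{2\sigma}|\langle u,e_n\rangle|^2$. We write $S_N$ for the orthogonal projection on the span $E_N$ of $e_1,\dots,e_N$, with $S_0=0$. A number $s\in[0,1/2[$ is fixed throughout.

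\subsection{The free measure and the Gibbs measure}
Let $(g_n)$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|z|^2}$, on a probability space $\Omega$. The free measure $\mu$ is the law of
$$
\sum_{n\geq1}\frac{g_n}{z_n}\,e_n ,
$$
a series which converges in $L^2(\Omega;H^s)$. Given a continuous $\chi:\R\to[0,\infty[$ with compact support, the Gibbs measure is
$$
d\rho=f\,d\mu,\qquad f(u)=\chi(\|u\|_{L^2})\exp\Big(-\int_\Theta V(u)\Big).
$$
Lemma~\ref{density} below shows that $\rho$ is a well-defined finite measure on $H^s$.

\subsection{Finite dimensional approximations}\label{finite}
Consider the truncated equation
\begin{equation}\label{nlsN}
(i\partial_t+\Delta)u=S_NF(S_Nu),\qquad u|_{t=0}=u_0\in H^s .
\end{equation}
Put $c_n=\langle u,e_n\rangle$. For $n>N$ we have $c_n(t)=e^{-itz_n^2}c_n(0)$, while $c=(c_1,\dots,c_N)$ obeys the Hamiltonian system
$$
i\dot c_n=\frac{\partial H_N}{\partial\overline{c_n}},\qquad
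H_N(c)=\sum_{n\leq N}z_n^2|c_n|^2+\int_\Theta V\Big(\sum_{n\leq N}c_ne_n\Big).
$$
This system conserves $H_N$. It also conserves $|c|$, because $F(z)\bar z$ is real. Hence (\ref{nlsN}) has a global flow $\Phi_N(t)$ on $H^s$, jointly continuous in $(t,u_0)$. Set
$$
d\rho_N=f_N\,d\mu,\qquad f_N(u)=f(S_Nu).
$$
Up to a constant, $\rho_N$ is the product of $\chi(|c|)e^{-H_N(c)}dc$ and of the law of $(g_n/z_n)_{n>N}$. The flow preserves the first factor by Liouville's theorem, and the second because each $g_n$ is rotation invariant. Thus {\it $\rho_N$ is invariant under $\Phi_N(t)$}.

\subsection{Statement of the main result}
Fix $\delta$ and $a$ with
\begin{equation}\label{delta}
0<\delta<\min\Big(\frac1{2\alpha},\frac4\beta-1\Big),\qquad a=\alpha\delta<\frac12 .
\end{equation}
Let $Y\subset L^2$ be the space defined by the norm
$$
\|u\|_Y=\|r^\delta u\|_{L^\infty(\Theta)} .
$$
For a compact interval $I$, let $Z^s(I)$ be the space of $u\in C(I;H^s)$ with finite norm
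$$
\sup_{t\in I}\|u(t)\|_{H^s}+\Big(\int_I\|u(t)\|_Y^{2\alpha}dt\Big)^{\frac1{2\alpha}} .
$$

\begin{theoreme}\label{thm1}
Assume (\ref{hyp}). There is a Borel set $\Sigma\subset H^s$ with $\rho(H^s\setminus\Sigma)=0$ and the following properties.
\begin{itemize}
\item For each $u_0\in\Sigma$, equation (\ref{duhamel}) has a global solution $u\in C(\R;H^s)$. For each compact interval $I\ni0$, it lies in $Z^s(I)$, and it is the only solution in $Z^s(I)$, and even in $Z^0(I)$.
\item The maps $\Phi(t):u_0\mapsto u(t)$ form a one parameter group of Borel bijections of $\Sigma$.
\item If $A\subset\Sigma$ is $\rho$ measurable and $t\in\R$, then $\Phi(t)(A)$ is $\rho$ measurable and $\rho(\Phi(t)(A))=\rho(A)$.
\end{itemize}
\end{theoreme}

The case $\alpha<4$ is \cite[Theorem~3]{Tz2}, where uniqueness is asserted in some space continuously embedded in $C(I;H^s)$. The space used in the proof there is the Bourgain space $X^{s,b}(I)$, with $1/2<b<1$. It consists of the restrictions to $I$ of the functions $u$ such that $e^{-it\Delta}u(t)\in H^b(\R;H^s)$. These spaces play no role in our proof of Theorem~\ref{thm1}, but a short additional argument gives that form of uniqueness too.

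\begin{theoreme}\label{thm2}
Let $u_0\in\Sigma$, let $I\ni 0$ be a compact interval and let $1/2<b\leq1$. The solution of Theorem~\ref{thm1} belongs to $X^{s,b}(I)$. If $s>1-2/\alpha$, it is the only solution of (\ref{duhamel}) in $X^{s,b}(I)$.
\end{theoreme}

With our convention $\alpha\geq 3$, the last condition is the condition $s>\max(1/3,1-2/\alpha)$ which is in force throughout \cite{Tz2}.

Gibbs measures with an $L^2$ cut-off go back to Lebowitz--Rose--Speer \cite{LRS}, and proofs of their invariance by truncation to Bourgain \cite{Bo1} and Zhidkov \cite{Zh}. The proof in \cite{Tz2} combines bilinear Strichartz estimates, a multilinear expansion of $F$ in Bourgain spaces, a local existence theorem and the globalization argument of \cite{Bo1}. Bourgain and Bulut \cite{BB} later proved almost sure convergence of the truncated solutions for $F(u)=|u|^{2k}u$, $k\in\N$, using Bourgain spaces, lattice point counts and bounds on correlations of eigenfunctions. For these nonlinearities the group property was obtained by Forlano and Wang \cite{FW}, with an ansatz of random averaging operator type. The proof of Theorem~\ref{thm1} needs none of these tools.

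The closest work to ours is \cite{BB}. From it we take the plan of deriving space-time bounds from the invariance of $\rho_N$ and using them to compare truncated solutions (see \cite{BTT2} for the use of such bounds in compactness arguments). Orthogonality in time at a fixed point of the disc also appears in \cite{BB}, in $L^4$ and with a loss of derivatives. Our contribution is to use it in $L^2$, where there is no loss, and to pair it with the norm of $Y$. The resulting estimate is a smoothness property in the sense of Kato \cite{K}, and its proof is the easy half of Ingham's inequality \cite{I}. Sup norm bounds coming from invariance are combined with $L^2$ difference estimates in \cite{Bo2,BS}, for NLS on the line. Defining $\rho_N$ on the whole phase space is a device used in \cite{BTT1}. Lemma~\ref{sup} is a weighted relative of the $L^p$ bounds of \cite{AT}.

\subsection{Structure of the paper and notation}
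Section~2 contains the estimates on $\mu$, and Section~3 the deterministic stability estimate. In Section~4 we construct $\Sigma$ and the flow. The invariance is shown in Section~5, which ends the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~6.

Constants $C$ may depend on $V,\alpha,\beta,\chi,s,\delta$, and never on $N$. We set $\|u\|_Y=\infty$ for $u\in L^2\setminus Y$. The Borel sets of $H^s$ are generated by the coordinates $\langle u,e_n\rangle$, so they are the Borel sets of $L^2$ contained in $H^s$.

\section{Gaussian estimates (measure existence and truncation error)}
\subsection{The nonlinearity on $Y$}\label{onY}
By (\ref{lip}), for $u,v\in Y$,
\begin{equation}\label{lipY}
|F(u)-F(v)|\leq C(1+\|u\|_Y+\|v\|_Y)^\alpha\, r^{-a}\,|u-v| .
\end{equation}
On a ball of $Y$ we have $|F(u)|\leq Cr^{-(\alpha+1)\delta}$ and $|V(u)|\leq Cr^{-(\alpha+2)\delta}$. By (\ref{delta}) these majorants lie in $L^2(\Theta)$ and $L^1(\Theta)$ respectively. In particular
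\begin{equation}\label{FL2}
\|F(u)\|_{L^2}\leq C(1+\|u\|_Y)^{\alpha+1}.
\end{equation}
Passing to almost everywhere convergent subsequences and using dominated convergence, we see that closed balls of $Y$ are closed in $L^2$, and that on each of them the maps $u\mapsto F(u)\in L^2$ and $u\mapsto f(u)$ are continuous for the $L^2$ topology. Hence these maps are Borel on $Y\subset L^2$, and
$$
Q(u)=\|u\|_Y^{2\alpha}+\|F(u)\|_{H^s}^2\in[0,\infty]\qquad (Q=\infty\ \text{outside}\ Y)
$$
is lower semicontinuous on $L^2$. Also, $F(u)\in L^1(I;L^2)$ for $u\in Z^0(I)$, which gives a meaning to (\ref{duhamel}).

\subsection{A weighted sup norm bound}
For $(b_n)\in l^2$, the sum $\sum b_ng_n$ has the law of $\|(b_n)\|_{l^2}\,g_1$. Therefore
\begin{equation}\label{gauss}
\Big\|\sum b_ng_n\Big\|_{L^p(\Omega)}\leq C\sqrt p\,\Big(\sum|b_n|^2\Big)^{1/2},\qquad p\geq1 .
\end{equation}

\begin{lemme}\label{sup}
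Let $M(u)=\sup_N\|S_Nu\|_Y$. Then $\|u\|_Y\leq M(u)$, and $e^{cM^2}\in L^1(d\mu)$ for some $c>0$.
\end{lemme}
\begin{proof}
The first claim holds because closed balls of $Y$ are closed in $L^2$. Let $p\geq4/\delta$, let $K\geq1$ be an integer, and put
$$
h(r)=r^\delta\sum_{K\leq n<2K}\frac{g_n}{z_n}e_n(r).
$$
By (\ref{en}), $|r^\delta e_n|\leq Cn^{1/2-\delta}$ and $|(r^\delta e_n)'|\leq Cn^{3/2}r^{\delta-1}$. So (\ref{gauss}) gives, with $C$ independent of $p$ and $K$,
$$
\|h(r)\|_{L^p(\Omega)}\leq C\sqrt p\,K^{-\delta},\qquad
\|h'(r)\|_{L^p(\Omega)}\leq C\sqrt p\,Kr^{\delta-1}.
$$
Since $h(0)=0$, H\"older's inequality yields
$$
\E\sup_{r}|h(r)|^p\leq p\int_0^1\E\big(|h|^{p-1}|h'|\big)dr
\leq (C\sqrt p)^pK^{1-\delta(p-1)}\leq\big(C\sqrt p\,K^{-\delta/2}\big)^p .
$$
We take $p$-th roots and sum over $K=2^j(N+1)$, $j\geq0$, to find
$$
\big\|\,\|u-S_Nu\|_Y\big\|_{L^p(d\mu)}\leq C\sqrt p\,(N+1)^{-\delta/2},\qquad N\geq0 .
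$$
Now $M(u)\leq2\sup_{N\geq0}\|u-S_Nu\|_Y$ and $p\delta/2\geq2$. Hence
$$
\int M^pd\mu\leq(C\sqrt p)^p\sum_{N\geq0}(N+1)^{-2},
$$
and it remains to expand $e^{cM^2}$ in a power series.
\end{proof}

\subsection{Convergence of the densities}
\begin{lemme}\label{density}
The function $f$ is defined $\mu$ almost everywhere and belongs to $L^p(d\mu)$ for all $p\in[1,\infty[$. Moreover $f_N\to f$, $\mu$ almost everywhere and in each of these spaces.
\end{lemme}
\begin{proof}
If $M(u)<\infty$, then $u\in Y$ and $f(S_Nu)\to f(u)$, by \S\ref{onY}. By (\ref{delta}), $r^{-\delta\beta/2}\in L^{4/(4-\beta)}(\Theta)$. So H\"older's inequality gives, for $v\in Y$,
$$
\int_\Theta|v|^\beta\leq\|v\|_Y^{\beta/2}\int_\Theta r^{-\delta\beta/2}|v|^{\beta/2}
\leq C\|v\|_Y^{\beta/2}\|v\|_{L^2}^{\beta/2}.
$$
As $\chi$ has compact support, the lower bound on $V$ implies $0\leq f_N\leq C\exp(CM^{\beta/2})$. This majorant is in every $L^p(d\mu)$, by Lemma~\ref{sup} and because $\beta/2<2$. We conclude by dominated convergence.
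\end{proof}

\begin{remarque}
{\rm The support of $\chi$ is used nowhere else. If $V$ is bounded below, one may therefore take $\chi\equiv1$ in Theorem~\ref{thm1}.}
\end{remarque}

\subsection{The truncation error}
For $u\in Y$, set
$$
R_N(u)=S_NF(S_Nu)-F(u),\qquad W_N(u)=Q(u)+N^{1/2}\|R_N(u)\|_{L^2},
$$
and let $W_N=\infty$ outside $Y$.

\begin{lemme}\label{error}
The sequence $(W_N)_{N\geq 1}$ is bounded in $L^2(d\mu)$.
\end{lemme}
\begin{proof}
Write $R_N(u)=\big(F(S_Nu)-F(u)\big)-(1-S_N)F(S_Nu)$. The function $F(S_Nu)$ is smooth on $\overline\Theta$ and vanishes on $\partial\Theta$, so
$$
\|(1-S_N)F(S_Nu)\|_{L^2}\leq z_N^{-1}\|\partial_rF(S_Nu)\|_{L^2}.
$$
By (\ref{lipY}) and the chain rule,
$$
\|R_N(u)\|_{L^2}\leq C(1+M)^\alpha\|r^{-a}D_N\|_{L^2},\qquad
D_N=|u-S_Nu|+N^{-1}|\partial_rS_Nu| .
$$
For fixed $r$, (\ref{gauss}) and (\ref{en}) give
$$
\|D_N(r)\|_{L^8(d\mu)}^2\leq C\sum_{n>N}\frac1{n^2r}+\frac C{N^2}\sum_{n\leq N}\frac1r\leq\frac C{Nr}.
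$$
Since $2a<1$, Minkowski's inequality then shows that
$$
\big\|\,\|r^{-a}D_N\|_{L^2}\big\|_{L^8(d\mu)}^2\leq\frac CN\int_0^1r^{-2a}dr\leq \frac CN .
$$
Thus, by H\"older's inequality and Lemma~\ref{sup},
\begin{equation}\label{RN}
\big\|\,\|R_N(u)\|_{L^2}\big\|_{L^4(d\mu)}\leq CN^{-1/2}.
\end{equation}
Next, $(S_{2N}-S_N)F(u)=-(S_{2N}-S_N)R_N(u)$. Using (\ref{FL2}) for $S_1F(u)$, we get
$$
\|F(u)\|_{H^s}\leq C(1+M)^{\alpha+1}+C\sum_{j\geq0}2^{js}\|R_{2^j}(u)\|_{L^2}.
$$
The right hand side is in $L^4(d\mu)$, by (\ref{RN}) and because $s<1/2$. Hence $Q\in L^2(d\mu)$, and the lemma follows from (\ref{RN}).
\end{proof}

\section{A weighted linear estimate and stability in $L^2$}
\subsection{The linear estimate}
\begin{lemme}\label{ingham}
Let $(\lambda_j)$ be a finite family of real numbers such that any interval of length one contains $\lambda_j$ for at most $D$ indices $j$. Then, for every interval $J$ of length at most one and all $b_j\in\C$,
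$$
\int_J\Big|\sum_jb_je^{-it\lambda_j}\Big|^2dt\leq CD\sum_j|b_j|^2 .
$$
\end{lemme}
\begin{proof}
Take $t_0\in J$, bound the indicator function of $J$ by $e^{1-(t-t_0)^2}$, and expand the square. The integral is at most $C\sum_{j,k}|b_j||b_k|e^{-(\lambda_j-\lambda_k)^2/4}$. Now use $2|b_j||b_k|\leq|b_j|^2+|b_k|^2$ and $\sum_ke^{-(\lambda_j-\lambda_k)^2/4}\leq CD$.
\end{proof}

\begin{lemme}\label{smooth}
Let $J$ be an interval of length at most one and let $t_0\in J$. If $w(t_0)\in L^2$ and $(i\partial_t+\Delta)w=h\in L^1(J;L^2)$, then
$$
\|r^{-a}w\|_{L^2(J\times\Theta)}\leq C\big(\|w(t_0)\|_{L^2}+\|h\|_{L^1(J;L^2)}\big).
$$
\end{lemme}
\begin{proof}
Let $\phi=\sum c_ne_n$ be a finite sum. By (\ref{zeros}), Lemma~\ref{ingham} applies to $\lambda_n=z_n^2$ with an absolute constant $D$. So for each $r$, by (\ref{en}),
$$
\int_J|e^{it\Delta}\phi(r)|^2dt\leq C\sum|c_n|^2e_n(r)^2\leq\frac Cr\|\phi\|_{L^2}^2 .
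$$
Integrating against $r^{-2a}\,r\,dr$, with $2a<1$, gives $\|r^{-a}e^{it\Delta}\phi\|_{L^2(J\times\Theta)}\leq C\|\phi\|_{L^2}$. This extends to all $\phi\in L^2$ by density. Finally,
$$
|w(t)|\leq|e^{i(t-t_0)\Delta}w(t_0)|+\int_J|e^{i(t-\tau)\Delta}h(\tau)|\,d\tau,
$$
and Minkowski's inequality gives the result.
\end{proof}

\subsection{Stability}
Let $I\ni0$ be a compact interval. By a {\it solution with error $R$} we mean a function $u\in Z^0(I)$ such that $(i\partial_t+\Delta)u=F(u)+R$, where $R\in L^1(I;L^2)$.

\begin{proposition}\label{stab}
Let $u$ and $v$ be solutions with errors $R$ and $R'$, and let $m(t)=(1+\|u(t)\|_Y+\|v(t)\|_Y)^\alpha$. Then
$$
\sup_{t\in I}\|u(t)-v(t)\|_{L^2}\leq C\exp\Big(C\int_Im^2\Big)
\Big(\|u(0)-v(0)\|_{L^2}+\|R-R'\|_{L^1(I;L^2)}\Big).
$$
In particular, (\ref{duhamel}) has at most one solution in $Z^0(I)$.
\end{proposition}
\begin{proof}
Put $w=u-v$, $h=F(u)-F(v)\in L^1(I;L^2)$ and $\varepsilon=\|R-R'\|_{L^1(I;L^2)}$. Let $\eta\in]0,1]$. Starting from $0$, cut $I$ into at most $2+\eta^{-2}\int_Im^2$ intervals $J$ with $\|m\|_{L^2(J)}\leq\eta$. They have length at most one, as $m\geq1$. Let $t_0$ be the endpoint of $J$ nearest to $0$. By (\ref{lipY}), the Cauchy--Schwarz inequality in time and Lemma~\ref{smooth},
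$$
\|h\|_{L^1(J;L^2)}\leq C\eta\|r^{-a}w\|_{L^2(J\times\Theta)}
\leq C_0\eta\big(\|w(t_0)\|_{L^2}+\|h\|_{L^1(J;L^2)}+\varepsilon\big).
$$
Fix $\eta$ so that $C_0\eta\leq1/2$. Then $\|h\|_{L^1(J;L^2)}\leq\|w(t_0)\|_{L^2}+\varepsilon$. Since $e^{it\Delta}$ is unitary, it follows that
$$
\sup_{t\in J}\|w(t)\|_{L^2}+2\varepsilon\leq2\big(\|w(t_0)\|_{L^2}+2\varepsilon\big).
$$
Iterating over the intervals proves the estimate.
\end{proof}

The same estimate provides existence.

\begin{lemme}\label{closed}
Let $u_k$ be solutions with errors tending to $0$ in $L^1(I;L^2)$. Suppose that $u_k(0)\to u_0$ in $L^2$ and that $\int_IQ(u_k(t))dt\leq\lambda<\infty$ for all $k$. Then (\ref{duhamel}) has a solution $u\in Z^0(I)$ with $\int_IQ(u(t))dt\leq\lambda$.
\end{lemme}
\begin{proof}
By Proposition~\ref{stab}, $(u_k)$ is a Cauchy sequence in $C(I;L^2)$. Its limit $u$ satisfies $\int_IQ(u(t))dt\leq\lambda$, by lower semicontinuity and Fatou's lemma. In particular $u\in Z^0(I)$. Since $r^{-a}\in L^2$, (\ref{lipY}) gives
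$$
\|F(u_k)-F(u)\|_{L^1(I\times\Theta)}\leq C_{I,\lambda}\sup_{t\in I}\|u_k(t)-u(t)\|_{L^2}\longrightarrow0 .
$$
We may therefore pass to the limit in the integral equation for $u_k$, paired with any of the bounded functions $e_n$. This yields (\ref{duhamel}).
\end{proof}

\section{Construction of the statistical ensemble and of the flow}
For $T,\lambda\in\N$, let $\Sigma_{T,\lambda}$ be the set of $u_0\in H^s$ for which (\ref{duhamel}) has a solution $u\in Z^0([-T,T])$ with $\int_{-T}^TQ(u(t))dt\leq\lambda$. It is closed in $H^s$ by Lemma~\ref{closed}. We define the Borel set
$$
\Sigma=\bigcap_{T\in\N}\ \bigcup_{\lambda\in\N}\Sigma_{T,\lambda}.
$$

\begin{proposition}\label{flow}
The first two assertions of Theorem~\ref{thm1} hold for this set.
\end{proposition}
\begin{proof}
Uniqueness is part of Proposition~\ref{stab}. It shows that the solutions on the intervals $[-T,T]$ fit together. Thus $\Sigma$ is exactly the set of $u_0\in H^s$ having a global solution $u\in C(\R;L^2)$ with $Q(u(\cdot))\in L^1_{loc}(\R)$. For such a solution $F(u)\in L^2_{loc}(\R;H^s)$, so $u\in C(\R;H^s)$ by (\ref{duhamel}), and $u\in Z^s(I)$ for all compact $I$.

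Any time translate $u(t+\cdot)$ is a solution of the same kind. Hence $u(t)\in\Sigma$, and $\Phi(t')\Phi(t)=\Phi(t'+t)$ by uniqueness. Finally, if $|t|\leq T$, Proposition~\ref{stab} shows that $\Phi(t)$ is Lipschitz for the $L^2$ distance on each set $\Sigma\cap\Sigma_{T,\lambda}$. It is therefore Borel on $\Sigma$.
\end{proof}

\begin{proposition}\label{full}
One has $\rho(H^s\setminus\Sigma)=0$.
\end{proposition}
\begin{proof}
Fix $T\in\N$ and set
$$
B_N(u_0)=\int_{-T}^TW_N(\Phi_N(t)u_0)\,dt .
$$
By Fubini's theorem, the invariance of $\rho_N$ (\S\ref{finite}) and Lemmas~\ref{density} and~\ref{error},
\begin{equation}\label{BN}
\int B_N\,d\rho_N=2T\int W_Nf_N\,d\mu\leq2T\|W_N\|_{L^2(d\mu)}\|f_N\|_{L^2(d\mu)}\leq CT .
\end{equation}
Since $f_N\to f$ almost everywhere, Fatou's lemma gives
$$
\int\big(\liminf_NB_N\big)f\,d\mu\leq\liminf_N\int B_Nf_N\,d\mu\leq CT .
$$
So for $\rho$ almost every $u_0$ there is $\lambda\in\N$ such that $B_N(u_0)\leq\lambda$ for infinitely many $N$. Whenever $B_N(u_0)\leq\lambda$, the function $u_N(t)=\Phi_N(t)u_0$ is a solution on $[-T,T]$ with error $R_N(u_N)$, and
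\begin{equation}\label{approx}
\int_{-T}^TQ(u_N(t))\,dt\leq\lambda,\qquad\|R_N(u_N)\|_{L^1([-T,T];L^2)}\leq\lambda N^{-1/2}.
\end{equation}
Lemma~\ref{closed} now shows that $u_0\in\Sigma_{T,\lambda}$. It remains to intersect over $T$.
\end{proof}

\section{Proof of the measure invariance}
Fix $t\in\R$ and an integer $T>|t|$, and define $B_N$ as above. Let $\psi:L^2\to[-1,1]$ be Lipschitz and let $\lambda>0$. If $u_0\in\Sigma$ and $B_N(u_0)\leq\lambda$, then (\ref{approx}) and Proposition~\ref{stab} give
$$
\|\Phi_N(t)u_0-\Phi(t)u_0\|_{L^2}\leq C_{u_0,T,\lambda}\,N^{-1/2}.
$$
On the other hand, by (\ref{BN}),
$$
\rho(B_N>\lambda)\leq CT\lambda^{-1}+\|f-f_N\|_{L^1(d\mu)} .
$$
Dominated convergence and Lemma~\ref{density} therefore imply
$$
\limsup_{N\to\infty}\int_\Sigma|\psi\circ\Phi_N(t)-\psi\circ\Phi(t)|\,d\rho\leq2CT\lambda^{-1}.
$$
As $\lambda$ is arbitrary, the left hand side is zero. Using $\|f_N-f\|_{L^1(d\mu)}\to0$ and the invariance of $\rho_N$, we obtain
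$$
\int_\Sigma\psi\circ\Phi(t)\,d\rho=\lim_{N\to\infty}\int\psi\circ\Phi_N(t)\,d\rho_N
=\lim_{N\to\infty}\int\psi\,d\rho_N=\int\psi\,d\rho .
$$
Bounded Lipschitz functions determine finite Borel measures on a metric space. Hence $\rho(\Phi(t)^{-1}(A))=\rho(A)$ for all Borel $A\subset\Sigma$ and all $t$. Since $\Phi(t)(A)=\Phi(-t)^{-1}(A)$, the last assertion of Theorem~\ref{thm1} holds for Borel sets. A $\rho$ measurable subset of $\Sigma$ lies between two Borel subsets of equal measure, so it holds in general. Theorem~\ref{thm1} is proved.\qed

\section{Concerning uniqueness in Bourgain spaces}
In this section $q=\alpha+1\geq4$, and $L^q_JL^{2q}$ stands for $L^q(J;L^{2q}(\Theta))$. Constants may also depend on the compact interval $I$ and on the exponents.

\subsection{A linear Strichartz estimate}
The $L^4$ bound in the next proof is essentially due to \cite{Tz1}. We derive it as in \cite{BB}.

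\begin{lemme}\label{strich}
If $\sigma>1-3/q$ and $b>1/2$, then
$$
\|e^{it\Delta}\phi\|_{L^q_IL^{2q}}\leq C\|\phi\|_{H^\sigma},\qquad
\|w\|_{L^q_IL^{2q}}\leq C\|w\|_{X^{\sigma,b}(I)} .
$$
\end{lemme}
\begin{proof}
Let $\varepsilon>0$, let $\phi\in E_K$ with $\|\phi\|_{L^2}=1$, and put $y=e^{it\Delta}\phi$. By (\ref{zeros}), $z_n^2=(\pi/4)^2(4n-1)^2+O(1)$. An integer $l\geq1$ has $O(l^{\varepsilon/2})$ representations as a sum of two squares \cite[Theorem~338]{HW}. So Lemma~\ref{ingham} applies to the family $(z_n^2+z_k^2)_{n,k\leq K}$ with $D\leq CK^\varepsilon$. Applying it to $y^2$ and $(\partial_ry)^2$ at fixed $r$, and using (\ref{en}), we get
$$
\int_{I\times\Theta}\big(|y|^4+K^{-4}|\partial_ry|^4\big)\leq CK^\varepsilon\int_0^1\min(K^2,r^{-2})\,r\,dr\leq CK^{2\varepsilon}.
$$
Moreover $|y|\leq CK$, by (\ref{en}) and the Cauchy--Schwarz inequality. The Sobolev embedding $W^{1,1}_0(\Theta)\subset L^2(\Theta)$ and H\"older's inequality now give
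$$
\|y\|_{L^q_IL^{2q}}^q\leq CK^{q-4}\int_I\big\||y|^4\big\|_{L^2}dt
\leq CK^{q-4}\int_{I\times\Theta}|y|^3|\partial_ry|\leq CK^{q-3+2\varepsilon}.
$$
The first estimate follows by summing over dyadic blocks. For the second, extend $w$ to $\R$ and let $\phi_\tau$ be the Fourier transform in time of $e^{-it\Delta}w(t)$. Then $w(t)=\frac1{2\pi}\int e^{it\tau}e^{it\Delta}\phi_\tau\,d\tau$, and $\int\|\phi_\tau\|_{H^\sigma}d\tau\leq C\|e^{-it\Delta}w\|_{H^b(\R;H^\sigma)}$ because $b>1/2$. Minkowski's inequality reduces the second estimate to the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $u(t)=\Phi(t)u_0$. The derivative of $e^{-it\Delta}u(t)$ is $-ie^{-it\Delta}F(u(t))$, which lies in $L^2_{loc}(\R;H^s)$. Hence $u\in X^{s,1}(I)\subset X^{s,b}(I)$.

Suppose now that $s>1-2/\alpha$. We can then choose $\sigma$ with
$$
1-\frac3q=\frac{\alpha-2}q<\sigma<\frac{s\alpha}q,
\qquad\text{so that}\quad\sigma<s\quad\text{and}\quad\theta:=q\Big(1-\frac\sigma s\Big)>1 .
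$$
Let $v\in X^{s,b}(I)$ be a solution with the same data, and put $w=v-u$ and $m(t)=(1+\|u(t)\|_Y)^\alpha$. By (\ref{lip}),
\begin{equation}\label{ws}
|F(v)-F(u)|\leq Cm(t)r^{-a}|w|+C|w|^q .
\end{equation}
By Lemma~\ref{strich}, $v\in L^q_IL^{2q}$, so $F(v)\in L^1(I;L^2)$.

The set of $t\in I$ with $w(t)=0$ is closed and contains $0$. It suffices to show that it is open in $I$. Let $w(t_0)=0$, let $J$ be a short interval which is a neighbourhood of $t_0$ in $I$, and put
$$
\gamma=\|F(v)-F(u)\|_{L^1(J;L^2)} .
$$
We may assume that $|J|\leq1$ and $\gamma\leq1$. Below, constants may depend on $u$ and $v$ but not on $J$. Apply the first estimate of Lemma~\ref{strich} and Minkowski's inequality to the Duhamel formula for $S_Kw$ starting at $t_0$, and apply the second estimate to $(1-S_K)w$. This gives
$$
\|w\|_{L^q_JL^{2q}}\leq CK^\sigma\gamma+CK^{\sigma-s},\qquad K\geq1 .
$$
If $\gamma>0$, the choice $K=\lceil\gamma^{-1/s}\rceil$ yields $\|w\|_{L^q_JL^{2q}}^q\leq C\gamma^\theta$. Then (\ref{ws}) and Lemma~\ref{smooth} imply
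$$
\gamma\leq C\big(\|m\|_{L^2(J)}+\gamma^{\theta-1}\big)\gamma .
$$
The factor in parentheses tends to $0$ with $|J|$. So for $J$ short enough $\gamma=0$, and $w$ vanishes on $J$. Theorem~\ref{thm2} is proved.\qed

\end{document}
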